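\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\mH}{\mathcal{H}}
\DeclareMathOperator{\rk}{rk}

\title{$L$-systems of large rank and almost linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m(n,k,L)$ be the maximum size of a family of $k$-subsets of an $n$-set whose pairwise intersection sizes lie in $L$. The $\Delta$-system method gives $m(n,k,L)=O(n^{r})$, where $r$ is the rank of the pair $(k,L)$. F\"uredi conjectured in 1991 that the true exponent always exceeds $r-1$. Tokushige recently disproved this by examples of exponent $2r/3$, which left open how small the exponent can be for a given rank. We settle this problem: for every $r\ge 2$ and every rational number $a$ with $1<a\le r$, there is a pair $(k,L)$ of rank $r$ with $m(n,k,L)=\Theta(n^a)$. No other rational exponent is possible. We also show that the rank bound has no analogue for the Shannon capacity. For every positive integer $s$, there is a pair of rank one whose generalized Johnson graph has independence number $\Theta(n)$ and Shannon capacity $\Theta(n^s)$.
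\end{abstract}

\section{Introduction}
A basic problem of extremal set theory asks how large a uniform family can be when the sizes of its pairwise intersections are prescribed. General upper bounds were proved by Ray-Chaudhuri and Wilson~\cite{RW} and by Deza, Erd\H{o}s and Frankl~\cite{DEF}; see~\cite{FT} for a survey. The main combinatorial tool for this problem is the $\Delta$-system method, which bounds the exponent of growth by an integer called the rank. In this paper we determine how much the rank says about the exponent.

We first fix some notation. Let $[n]=\{1,\dots,n\}$, and let $\binom{X}{k}$ be the collection of $k$-subsets of a set $X$. For a nonempty set $L\subset\{0,\dots,k-1\}$, a family $\F\subset\binom{[n]}{k}$ is a {\it $(k,L)$-system} if $|F\cap F'|\in L$ for all distinct $F,F'\in\F$. Denote its maximum possible size by $m(n,k,L)$. All asymptotic notation refers to $n\to\infty$ with $k$ and $L$ fixed, unless stated otherwise. Frankl~\cite{Frankl86} proved that for every rational $a\ge1$ some pair $(k,L)$ satisfies $m(n,k,L)=\Theta(n^a)$. Kupavskii and Terekhov~\cite{KT} showed that the {\it exponent}
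\[
\gamma(k,L):=\lim_{n\to\infty}\frac{\log m(n,k,L)}{\log n}
\]
always exists.

A {\it $(k,L)$-closure system} is a family $\C$ of subsets of a $k$-set $X$ such that $X\in\C$, the family is closed under intersections, and $|C|\in L$ for every {\it proper} member $C$, that is, for every $C\in\C\setminus\{X\}$. The {\it rank} of $\C$ is the least size of a subset of $X$ that lies in no proper member. Define
\[
\rk(k,L):=\max\{\text{rank of }\C:\ \C\text{ is a $(k,L)$-closure system}\}.
\]
F\"uredi proved the following bounds, the first of which comes from his structure theorem for $\Delta$-systems.

\begin{theorem}[F\"uredi~\cite{Furedi83,Furedi91}]\label{thm:furedi}
Let $r=\rk(k,L)$. Then $m(n,k,L)=O(n^r)$. Moreover, if $r\ge2$, then $\gamma(k,L)\ge k/(k-1)$. In particular,
\begin{equation}\label{eq:range}
1<\gamma(k,L)\le r\qquad\text{whenever } r\ge2.
\end{equation}
\end{theorem}

F\"uredi~\cite[(9.13)]{Furedi91} conjectured that in fact $\gamma(k,L)>\rk(k,L)-1$, so that the rank would be the exponent rounded up. This holds for rank two by Theorem~\ref{thm:furedi}. It also holds for $k\le12$ by work of Frankl, Ota and Tokushige~\cite{FOT,Tok06}, and for the pairs arising from Steiner systems by a theorem of R\"odl and Tengan~\cite{RT} (see also~\cite{ST}). Kupavskii and Terekhov~\cite{KT} proved the general bound $\gamma(k,L)\ge k/(k-\rk(k,L)+1)$. They also disproved a variant of the conjecture in which one closure system is prescribed instead of the set $L$. Such an example does not directly give one for $(k,L)$-systems, because the same intersection sizes may be shared by many other closure systems. The conjecture itself was refuted very recently by Tokushige.

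\begin{theorem}[Tokushige~\cite{Tok26}]\label{thm:tok}
For every $j\ge1$ there is a pair $(k,L)$ with $\rk(k,L)=2j$ and $m(n,k,L)=\Theta(n^{4j/3})$.
\end{theorem}

Pairs of rank three and exponent two are also reported in~\cite{Tok26}. In all these examples the exponent is two thirds of the rank. So it remained possible that the rank determines the exponent up to a constant factor, or at least that large rank forces a large exponent.

Our first result shows that neither is true: the inequalities in \eqref{eq:range} cannot be improved for any rank.

\begin{theorem}\label{thm:main}
Let $r\ge2$ be an integer and let $a$ be a rational number. There is a pair $(k,L)$ with
\[
\rk(k,L)=r\qquad\text{and}\qquad m(n,k,L)=\Theta(n^a)
\]
if and only if $1<a\le r$.
\end{theorem}

Thus F\"uredi's conjecture fails for every rank $r\ge3$, with exponents arbitrarily close to $1$.

We deduce Theorem~\ref{thm:main} from a statement which turns any covering problem into an intersection problem. Let $\mH$ be a hypergraph with nonempty edges whose union is the vertex set. Its {\it covering number} $\rho(\mH)$ is the least number of edges that cover all vertices. A {\it fractional cover} is a collection of weights $\lambda_E\ge0$, $E\in\mH$, with $\sum_{E\ni i}\lambda_E\ge1$ for every vertex $i$. The least total weight of a fractional cover is denoted by $\rho^*(\mH)$.

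\begin{theorem}\label{thm:cover}
For every nonempty finite hypergraph $\mH$ as above, there is a pair $(k,L)$ with
\[
\rk(k,L)=\rho(\mH)\qquad\text{and}\qquad m(n,k,L)=\Theta\big(n^{\rho^*(\mH)}\big).
\]
\end{theorem}

For example, the complements of the lines of the Fano plane give a pair of rank $3$ and exponent $7/4$.

Next, consider the {\it generalized Johnson graph} $G(n,k,L)$. Its vertex set is $\binom{[n]}{k}$, and two distinct sets are adjacent if their intersection size is not in $L$. Its independence number is $m(n,k,L)$. Recall that the {\it Shannon capacity} of a graph $G$ is $c(G):=\sup_{t\ge1}\alpha(G^{\boxtimes t})^{1/t}$. Here an independent set of the strong power $G^{\boxtimes t}$ is a set of $t$-tuples of vertices, any two of which have distinct non-adjacent entries in some coordinate. Linz~\cite{Linz} proved that the Lov\'asz number of $G(n,k,L)$ has order $n^{|L|}$, and that the capacity can be far smaller than this. We compare the capacity with the independence number instead, and we are not aware of an earlier pair $(k,L)$ for which these two have different exponents.

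Our second result determines the order of the capacity for a sequence of pairs of rank one.

\begin{theorem}\label{thm:capacity}
For every positive integer $s$ there is a pair $(k,L)$ with
\[
\rk(k,L)=1,\qquad m(n,k,L)=\Theta(n)\qquad\text{and}\qquad c(G(n,k,L))=\Theta(n^s).
\]
Moreover, $\alpha(G(n,k,L)^{\boxtimes2})=\Theta(n^{2s})$.
\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{subsec:lemmas} contains two short lemmas. We use them to prove Theorem~\ref{thm:cover} in Section~\ref{subsec:cover}, and derive Theorem~\ref{thm:main} in Section~\ref{subsec:main}. Theorem~\ref{thm:capacity} is proved in Section~\ref{sec:capacity}. We end with some questions in Section~\ref{sec:conclusion}.

\section{The exponents of $(k,L)$-systems of a given rank}\label{sec:rank}
It is convenient to work with distances rather than intersection sizes. The {\it distance} between two $k$-sets $F,F'$ is $|F\setminus F'|=k-|F\cap F'|$, and it satisfies the triangle inequality. Put $D=\{k-\ell:\ell\in L\}$. Then a $(k,L)$-system is a family of $k$-sets whose nonzero distances lie in $D$.

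Similarly, for a $(k,L)$-closure system $\C$ on $X$, let
\[
\U(\C):=\{X\setminus C: C\in\C\setminus\{X\}\}.
\]
This family is closed under unions, and the sizes of its members lie in $D$. The rank of $\C$ is the least size of a set that meets every member of $\U(\C)$.

\subsection{Congruences and nested partitions}\label{subsec:lemmas}
Both parts of our first lemma are known. Part (a) is a case of the Frankl--Rosenberg theorem~\cite{FR}, and part (b) is a standard inclusion--exclusion argument, used for instance in~\cite{Tok26}. We include the proofs for completeness.

\begin{lemma}\label{lem:mod}
Let $p$ be a prime.
\begin{enumerate}[(a)]
\item If $\F\subset\binom{[n]}{k}$ and $|F\setminus F'|\equiv1\pmod p$ for all distinct $F,F'\in\F$, then $|\F|\le n$.
\item If a nonempty finite family $\U$ is closed under unions and $|U|\equiv1\pmod p$ for all $U\in\U$, then the members of $\U$ have a common point.
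\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A$ be the $|\F|\times n$ incidence matrix of $\F$, and let $B=AA^{T}-(k-1)J$, where $J$ is the all-ones matrix. Every row of $A$ has sum $k$, so the all-ones vector lies in the rational column space of $A$. Hence $B$ has rank at most $n$ over $\mathbb Q$. The $(F,F')$-entry of $B$ is $1-|F\setminus F'|$, so $B$ is the identity matrix modulo $p$. Thus $\det B\ne0$ and $|\F|\le n$.

(b) Write $\U=\{U_1,\dots,U_t\}$. By inclusion--exclusion,
\[
\Big|\bigcap_{j=1}^t U_j\Big|=\sum_{\emptyset\ne S\subset[t]}(-1)^{|S|+1}\Big|\bigcup_{j\in S}U_j\Big|\equiv\sum_{\emptyset\ne S\subset[t]}(-1)^{|S|+1}=1\pmod p.\qedhere
\]
\end{proof}

We will apply Lemma~\ref{lem:mod} (a) with many different primes. The next lemma combines the resulting bounds. It is an analogue for trees of Shearer's inequality~\cite{CGFS}, with subtrees in place of projections.

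Let $\sim_0,\sim_1,\dots,\sim_N$ be equivalence relations on a nonempty finite set $\Omega$, such that $\sim_0$ is equality, $\sim_N$ has a single class, and $x\sim_{i-1}y$ implies $x\sim_i y$. The {\it level} of a pair of distinct elements $x,y$ is the least $i$ with $x\sim_i y$. For $E\subset[N]$ and nonempty $Y\subset\Omega$, let $a_E(Y)$ be the largest size of a subset of $Y$ in which every pair has level in $E$. Note that $a_E(Y)\ge1$.

\begin{lemma}\label{lem:tree}
If $(\lambda_E)_{E\in\mH}$ is a fractional cover of a hypergraph $\mH$ on $[N]$, then
\[
|\Omega|\le\prod_{E\in\mH}a_E(\Omega)^{\lambda_E}.
\]
\end{lemma}

\begin{proof}
We show by induction on $i$ that $|Y|\le\prod_E a_E(Y)^{\lambda_E}$ for every class $Y$ of $\sim_i$. For $i=0$ both sides equal $1$.

Let $i\ge1$, and let $Y_1,\dots,Y_t$ be the classes of $\sim_{i-1}$ contained in $Y$. Put $x_{E,j}=a_E(Y_j)/a_E(Y)\in(0,1]$. Two elements from different classes $Y_j$ form a pair of level $i$. So if $i\in E$, then $a_E(Y)\ge\sum_j a_E(Y_j)$, that is, $\sum_j x_{E,j}\le1$.

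Let $\Lambda=\sum_{E\ni i}\lambda_E\ge1$. By the induction hypothesis and the weighted AM--GM inequality,
\[
\frac{|Y|}{\prod_E a_E(Y)^{\lambda_E}}
\le\sum_{j=1}^t\prod_{E\in\mH}x_{E,j}^{\lambda_E}
\le\sum_{j=1}^t\prod_{E\ni i}x_{E,j}^{\lambda_E/\Lambda}
\le\sum_{E\ni i}\frac{\lambda_E}{\Lambda}\sum_{j=1}^t x_{E,j}\le1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}\label{subsec:cover}
Tokushige~\cite{Tok26} uses distances of very different magnitudes, so that the triangle inequality splits every $(k,L)$-system into nested clusters. In his construction each scale makes a separate contribution to the exponent. We also separate the scales, using one for each vertex of $\mH$. The new step is to tie them together by assigning a prime to each edge of $\mH$. This lets us bound all $(k,L)$-systems without classifying their closure systems.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
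Let $\mH$ have vertex set $[N]$ and $h$ edges, and write $\rho=\rho(\mH)$ and $\rho^*=\rho^*(\mH)$. Choose distinct primes $p_E$, $E\in\mH$, and let $Q$ be their product. By the Chinese remainder theorem there are integers $w_E\in[Q]$ with
\[
w_E\equiv1\pmod{p_E}\qquad\text{and}\qquad w_E\equiv0\pmod{p_{E'}}\quad\text{for }E'\ne E.
\]
Let $u_i=3^ihQ$ for $i\ge1$. For $T\subset[N]$ define
\begin{equation}\label{eq:d}
d(T):=\sum_{i\in T}u_i+\sum_{E\in\mH:\,E\cap T\ne\emptyset}w_E.
\end{equation}
Our parameters are
\[
k:=d([N])=\sum_{i=1}^N u_i+\sum_{E\in\mH}w_E,\qquad D:=\{d(T):\emptyset\ne T\subset[N]\},\qquad L:=\{k-d:d\in D\}.
\]

If $T\neq\emptyset$ and $i=\max T$, then
\begin{equation}\label{eq:scale}
u_i\le d(T)\le hQ(3^i+\dots+3+1)<\tfrac32u_i.
\end{equation}
The intervals $[u_i,\frac32u_i)$ are pairwise disjoint, so $i$ is determined by the number $d(T)$. We call $i$ the {\it scale} of $d(T)$ and denote it by $\sigma(d(T))$. The function $\sigma:D\to[N]$ is nondecreasing.

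\begin{claim}\label{claim:scale}
The following properties hold.
\begin{enumerate}[(a)]
\item If $d,d',d''\in D$ and $d''\le d+d'$, then $\sigma(d'')\le\max\{\sigma(d),\sigma(d')\}$.
\item If $d\in D$, $E\in\mH$ and $\sigma(d)\in E$, then $d\equiv1\pmod{p_E}$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $i=\max\{\sigma(d),\sigma(d')\}$. By \eqref{eq:scale} we have $d''<3u_i=u_{i+1}$, which gives (a). For (b), write $d=d(T)$. Since $\max T=\sigma(d)\in E$, the term $w_E$ appears in \eqref{eq:d}. All other terms are divisible by $p_E$.
\end{proof}

Both upper bounds follow from these two properties alone.

\begin{claim}\label{claim:upper}
We have $m(n,k,L)\le n^{\rho^*}$ for all $n\ge k$.
\end{claim}

\begin{proof}
Let $\F\subset\binom{[n]}{k}$ be a nonempty $(k,L)$-system. For $0\le i\le N$ and $F,F'\in\F$, write $F\sim_iF'$ if $F=F'$ or $\sigma(|F\setminus F'|)\le i$. By the triangle inequality and Claim~\ref{claim:scale} (a), this is an equivalence relation. These relations are nested as in Lemma~\ref{lem:tree}, and the level of a pair $F,F'$ is $\sigma(|F\setminus F'|)$.

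Fix $E\in\mH$. If all pairs in a subfamily of $\F$ have level in $E$, then all its nonzero distances are $1$ modulo $p_E$ by Claim~\ref{claim:scale} (b). Hence $a_E(\F)\le n$ by Lemma~\ref{lem:mod} (a). Applying Lemma~\ref{lem:tree} with a fractional cover of total weight $\rho^*$, we obtain $|\F|\le\prod_E n^{\lambda_E}=n^{\rho^*}$.
\end{proof}

\begin{claim}\label{claim:rank-upper}
We have $\rk(k,L)\le\rho$.
\end{claim}

\begin{proof}
Let $\C$ be a $(k,L)$-closure system. For $U,U'\in\U(\C)$, Claim~\ref{claim:scale} (a) and the monotonicity of $\sigma$ give
\[
\sigma(|U\cup U'|)=\max\{\sigma(|U|),\sigma(|U'|)\}.
\]
So for each $E\in\mH$ the family $\U_E:=\{U\in\U(\C):\sigma(|U|)\in E\}$ is closed under unions. By Claim~\ref{claim:scale} (b) and Lemma~\ref{lem:mod} (b), it is either empty or has a common point.

Take edges $E_1,\dots,E_\rho$ that cover $[N]$. Then $\U(\C)=\U_{E_1}\cup\dots\cup\U_{E_\rho}$, so at most $\rho$ points suffice to meet all members of $\U(\C)$.
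\end{proof}

For the lower bound on $m(n,k,L)$ we build sets out of disjoint atoms, as in~\cite{Frankl86}. The side lengths of the underlying box come from linear programming duality, as in~\cite{AGM}.

\begin{claim}\label{claim:lower}
We have $m(n,k,L)\ge2^{-N}(n/k)^{\rho^*}$ for all $n\ge k$.
\end{claim}

\begin{proof}
By duality there are $y_1,\dots,y_N\ge0$ with $\sum_i y_i=\rho^*$ and $\sum_{i\in E}y_i\le1$ for every $E\in\mH$. Each vertex lies in an edge, so $y_i\le1$. Let $t_i=\lfloor(n/k)^{y_i}\rfloor\ge\frac12(n/k)^{y_i}$.

Take the following pairwise disjoint sets: a set $P_{i,z}$ of size $u_i$ for each $i\in[N]$ and $z\in[t_i]$, and a set $P_{E,z}$ of size $w_E$ for each $E\in\mH$ and $z\in\prod_{i\in E}[t_i]$. Their total size is
\[
\sum_{i=1}^Nu_it_i+\sum_{E\in\mH}w_E\prod_{i\in E}t_i\le\frac nk\Big(\sum_{i=1}^N u_i+\sum_{E\in\mH} w_E\Big)=n,
\]
so we may place them inside $[n]$. For $x\in\prod_{i=1}^N[t_i]$, let
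\[
F_x:=\bigcup_{i=1}^NP_{i,x_i}\ \cup\ \bigcup_{E\in\mH}P_{E,x|_E}.
\]
Then $|F_x|=k$. If $x$ and $x'$ differ exactly on the coordinates in $T\ne\emptyset$, then $|F_x\setminus F_{x'}|=d(T)\in D$. So the sets $F_x$ form a $(k,L)$-system of size $\prod_i t_i\ge2^{-N}(n/k)^{\rho^*}$.
\end{proof}

It remains to exhibit a closure system of rank at least $\rho$. Partition a $k$-set $X$ into parts $P_i$ of size $u_i$ for $i\in[N]$ and parts $P_E$ of size $w_E$ for $E\in\mH$. For $T\subset[N]$ let
\[
C_T:=\bigcup_{i\in[N]\setminus T}P_i\ \cup\bigcup_{E\in\mH:\,E\cap T=\emptyset}P_E.
\]
We have $C_\emptyset=X$, $C_T\cap C_{T'}=C_{T\cup T'}$ and $|C_T|=k-d(T)$. Hence these sets form a $(k,L)$-closure system.

Let $Z\subset X$ with $|Z|<\rho$. Assign an edge to each $z\in Z$: take $E$ if $z\in P_E$, and take any edge containing $i$ if $z\in P_i$. Fewer than $\rho$ edges are chosen, so some vertex $j$ lies in none of them. Then $Z$ is contained in the proper member $C_{\{j\}}$. Therefore $\rk(k,L)\ge\rho$. Together with Claims~\ref{claim:upper}, \ref{claim:rank-upper} and~\ref{claim:lower}, this proves the theorem.
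\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}\label{subsec:main}
We now need a hypergraph with prescribed integral and fractional covering numbers. We combine cyclic intervals with a standard example in which these two numbers are far apart.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition $1<a\le r$ is necessary by \eqref{eq:range}. Conversely, write $a=b/c$ with positive integers $c<b\le rc$. Since $a>1$, we can choose $K\ge r$ with $K/(K-r+1)\le a$. Let the vertex set of $\mH$ be the disjoint union of $\mathbb Z_b$ and $\binom{[K]}{r-1}$, and let its edges be
\[
E_{j,x}:=\{j+1,\dots,j+c\}\ \cup\ \Big\{S\in\binom{[K]}{r-1}:x\notin S\Big\},\qquad j\in\mathbb Z_b,\ x\in[K].
\]

Given at most $r-1$ edges, some $(r-1)$-set $S$ contains all their second indices, and the vertex $S$ is not covered. On the other hand, the $r$ edges $E_{(x-1)c,\,x}$ with $x\in[r]$ cover $\mathbb Z_b$ because $rc\ge b$. They cover each $S$ because $[r]\not\subset S$. Thus $\rho(\mH)=r$.

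Each edge contains exactly $c$ vertices of $\mathbb Z_b$, so $\rho^*(\mH)\ge b/c$. Now give each of the $bK$ edges weight $1/(cK)$. A vertex of $\mathbb Z_b$ lies in $cK$ edges, and a vertex $S$ lies in $b(K-r+1)\ge cK$ edges. So this is a fractional cover of total weight $b/c$, and $\rho^*(\mH)=a$. The result follows from Theorem~\ref{thm:cover}.
\end{proof}

\section{Shannon capacity for pairs of rank one}\label{sec:capacity}
This section is devoted to Theorem~\ref{thm:capacity}. We encode each word of a Reed--Solomon code by two $k$-sets, in such a way that any two words are separated by one of the two encodings. Splitting the distances into two parts that are controlled by different primes goes back to the Ramsey graphs of Frankl and Wilson~\cite{FW}, and Alon~\cite{Alon} used it for the capacity of a disjoint union. Here both parts have to fit into one set $L$, and a third prime is needed for the matching upper bound. To prescribe the distances we use Frankl's device of applying a polynomial to a set system~\cite{Frankl83}; see also~\cite{Kutin}.

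The upper bound comes from the following theorem.

\begin{theorem}[Haemers~\cite{Haemers}]\label{thm:haemers}
Let $B$ be a matrix over a field, with rows and columns indexed by the vertices of a graph $G$. Suppose that $B_{xx}\ne0$ for all $x$, and $B_{xy}=0$ for all distinct non-adjacent $x,y$. Then $c(G)\le\operatorname{rank}B$.
\end{theorem}

We also need a well-known fact about the Legendre symbol $\chi$ modulo an odd prime $P$.

\begin{lemma}\label{lem:weil}
Let $P$ be sufficiently large in terms of $h$. For any distinct $z_1,\dots,z_h\in\mathbb F_P$ and any $\epsilon\in\{1,-1\}$, there is $x\in\mathbb F_P$ with $\chi(x+z_i)=\epsilon$ for all $i$.
\end{lemma}

\begin{proof}
Weil's bound~\cite[Theorem 5.41]{LN} gives $|\sum_x\chi(f(x))|\le(\deg f-1)\sqrt P$ for every nonconstant monic squarefree polynomial $f$. Expanding $2^{-h}\sum_x\prod_i(1+\epsilon\chi(x+z_i))$, we see that the number of suitable $x$ is $2^{-h}P+O_h(\sqrt P)$.
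\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
Let $P\equiv1\pmod{2s}$ be a sufficiently large prime, and let $t=(P-1)/(2s)\ge3$. Put $p_1=2$ and $p_2=3$. For $b\in\{1,2\}$, let $q_b$ be the largest power of $p_b$ that is at most $t$. Then $q_b>t/3$, so $P-1<6sq_b$.

\begin{claim}\label{claim:interval}
There is a positive multiple $e$ of $P$ such that, with
\[
I:=\{e+1,\dots,e+P-1\},\qquad I_1:=\{j\in I:\chi(j)=1\},\qquad I_2:=\{j\in I:\chi(j)=-1\},
\]
the set $I_b$ contains no multiple of $q_b$ for $b=1,2$.
\end{claim}

\begin{proof}
The numbers $iq_b$ with $|i|\le6s$ are distinct modulo $P$. By Lemma~\ref{lem:weil} there is $x_b\in[P-1]$ with $\chi(x_b+iq_b)=(-1)^b$ for all $|i|\le6s$. Since $P,q_1,q_2$ are pairwise coprime, we can choose a positive multiple $e$ of $P$ with $e\equiv-x_b\pmod{q_b}$ for $b=1,2$. If $j\in I$ is divisible by $q_b$, then $j-e=x_b+iq_b$ for some $|i|\le6s$. Hence $\chi(j)=(-1)^b$, and so $j\notin I_b$.
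\end{proof}

Note that $I=I_1\cup I_2$. Let $M=e+P-1$. Put $\theta_1=1$ and $\theta_2=\nu^t$, where $\nu$ is a quadratic nonresidue modulo $P$. Since $st=(P-1)/2$, Euler's criterion gives
\begin{equation}\label{eq:euler}
(\theta_bj^t)^s\equiv1\pmod P\qquad\text{for all }j\in I_b.
\end{equation}

\begin{claim}\label{claim:poly}
For $b=1,2$ there are positive integers $a_{b,1},\dots,a_{b,t}$ such that the function
\[
d_b(j):=\sum_{i=1}^ta_{b,i}\left(\binom Mi-\binom{M-j}i\right)
\]
satisfies $d_b(j)^s\equiv1\pmod P$ and $d_b(j)\equiv1\pmod{p_b}$ for all $j\in I_b$.
\end{claim}

\begin{proof}
Let $g$ be an integer-valued polynomial of degree at most $t$ with $g(0)=0$. Write $g(M-z)=\beta_0-\sum_{i=1}^t\beta_i\binom zi$ with integers $\beta_i$. Setting $z=M$ determines $\beta_0$, and we get
\[
g(j)=\sum_{i=1}^t\beta_i\left(\binom Mi-\binom{M-j}i\right).
\]
Apply this to the two polynomials
\[
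f_b(j)=\theta_bj^t\qquad\text{and}\qquad g_b(j)=1-(-1)^{q_b-1}\binom{j-1}{q_b-1},
\]
both of which vanish at $0$ and have degree at most $t$. By the Chinese remainder theorem, we can choose positive coefficients $a_{b,i}$ such that $d_b(j)\equiv f_b(j)\pmod P$ and $d_b(j)\equiv g_b(j)\pmod{p_b}$ for all integers $j$.

The first required congruence now follows from \eqref{eq:euler}. If $j\in I_b$, then $q_b\nmid j$ by Claim~\ref{claim:interval}, so $p_b$ divides $\binom{j-1}{q_b-1}$ by Lucas's theorem. This gives the second congruence.
\end{proof}

Let $k_b=d_b(M)=\sum_i a_{b,i}\binom Mi$, so that $0<d_b(j)\le k_b$ for $j\in I$. Choose an integer $R>2k_1$ with $R\equiv1\pmod{3P}$. Multiplying every $a_{2,i}$ by $R$ preserves Claim~\ref{claim:poly}, so we may assume that all values of $d_2$ are multiples of $R$. Define
\[
k:=k_2>k_1,\qquad D_b:=\{d_b(j):j\in I_b\},\qquad L:=\{k-d:d\in D_1\cup D_2\}.
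\]

\begin{claim}\label{claim:rank-one}
We have $\rk(k,L)=1$ and $m(n,k,L)=\Theta(n)$.
\end{claim}

\begin{proof}
Let $\C$ be a $(k,L)$-closure system with a proper member. Such systems exist, and they have rank at least one. We show that the members of $\U(\C)$ have a common point. Call a member {\it small} if its size is in $D_1$, and {\it large} if its size is in $D_2$. If all members are large, we are done by Lemma~\ref{lem:mod} (b) with $p=3$.

Suppose that there is a small member. The union of two small members has size at most $2k_1<R$, so it is small. By Lemma~\ref{lem:mod} (b) with $p=2$, the small members have a common point $z$. If $U$ is small and $U'$ is large, then $U\cup U'$ is large. Hence $|U\setminus U'|=|U\cup U'|-|U'|$ is a multiple of $R$ that is less than $R$. It follows that $U\subset U'$, and so $z$ lies in every member.

Thus $\rk(k,L)=1$, and $m(n,k,L)=O(n)$ by Theorem~\ref{thm:furedi}. A sunflower whose core has size in $L$ shows that $m(n,k,L)=\Omega(n)$.
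\end{proof}

Write $G=G(n,k,L)$. Consider the matrix over $\mathbb F_P$ with entries
\[
B_{F,F'}=1-(k-|F\cap F'|)^s,\qquad F,F'\in\binom{[n]}k.
\]
Its diagonal entries equal $1$. By Claim~\ref{claim:poly}, $B_{F,F'}=0$ whenever $|F\cap F'|\in L$. Each row of $B$ is a polynomial of degree at most $s$ in the characteristic vector of $F'$. Hence Theorem~\ref{thm:haemers} gives
\begin{equation}\label{eq:cap-upper}
c(G)\le\sum_{i=0}^s\binom ni=O(n^s).
\end{equation}

Finally, we construct a large independent set in $G^{\boxtimes2}$. Let $v$ be the largest power of $2$ with $kv^t\le n$, and assume that $n$ is large enough that $v\ge M$. Let $W\subset\mathbb F_v^M$ consist of the evaluations of all polynomials of degree at most $P-2$ at $M$ fixed distinct points. Then
\[
|W|=v^{P-1}=v^{2st}=\Omega(n^{2s}).
\]
Two distinct words of $W$ agree in at most $P-2$ coordinates, so their Hamming distance lies in $I$.

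Fix $b\in\{1,2\}$. Take the following pairwise disjoint sets: a set $Z_b$ of size $k-k_b$, and a set $A_{b,S,z}$ of size $a_{b,|S|}$ for each $S\subset[M]$ with $1\le|S|\le t$ and each $z\in\mathbb F_v^S$. Their total size is at most $kv^t$, so we may place them inside $[n]$. For $x\in W$, let
\[
F_b(x):=Z_b\ \cup\bigcup_{S\subset[M],\,1\le|S|\le t}A_{b,S,x|_S}.
\]
This is a $k$-set. If $x,x'\in W$ have Hamming distance $j$, then $|F_b(x)\setminus F_b(x')|=d_b(j)$.

For distinct $x,x'\in W$, the Hamming distance lies in $I_b$ for some $b$. For this $b$, the vertices $F_b(x)$ and $F_b(x')$ of $G$ are distinct and non-adjacent. So the pairs $(F_1(x),F_2(x))$, $x\in W$, form an independent set of size $|W|$ in $G^{\boxtimes2}$. Combining this with \eqref{eq:cap-upper}, we get
\[
\Omega(n^{2s})\le\alpha(G^{\boxtimes2})\le c(G)^2\le O(n^{2s}).
\]
Together with Claim~\ref{claim:rank-one}, this proves the theorem.
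\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
We have shown that the rational exponents of pairs of rank $r\ge2$ are exactly the rationals in $(1,r]$, and that pairs of rank one can have Shannon capacity of order $n^s$ for any positive integer $s$. Both constructions use very large sets and many intersection sizes. They do not answer the following questions about smaller parameters.

\subsection{The dependence on $k$ and $|L|$}
Let $r\ge2$ and $K=2r-2$, and consider the hypergraph on $\binom{[K]}{r-1}$ with edges $\{S:x\notin S\}$, $x\in[K]$. It has fewer than $4^r$ vertices, covering number $r$ and fractional covering number $2$. Using the first $K$ primes in the proof of Theorem~\ref{thm:cover}, we get $\log\log k=O(r)$. So the rank can be at least of order $\log\log k$ while $m(n,k,L)=\Theta(n^2)$.

\begin{question}
How large can $\rk(k,L)$ be, as a function of $k$, if $m(n,k,L)=O(n^2)$?
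\end{question}

The rank is always at most $|L|$. Shimizu and Tokushige~\cite{ST} showed that $\rk(k,L)=|L|$ does not imply $\gamma(k,L)=|L|$. In their examples, however, the exponent still exceeds $|L|-1$.

\begin{question}
Does F\"uredi's conjecture hold whenever $\rk(k,L)=|L|$?
\end{question}

\subsection{Shannon capacity with two intersection sizes}
A polynomial gap between the capacity and the independence number already occurs for $k=6$ and $L=\{0,4\}$. A $(6,\{0,4\})$-closure system has at most one member of size $4$, so $m(n,6,\{0,4\})=\Theta(n)$. Now encode a word $x\in[v]^3$ twice: first by three atoms of size two, and then by three atoms of size one together with three fixed points. The first encoding separates words at Hamming distance $1$ or $3$, and the second separates words at distance $2$. Hence the capacity is $\Omega(n^{3/2})$. It is $O(n^2)$ by~\cite{Linz}.

\begin{question}
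What is the order of magnitude of $c(G(n,6,\{0,4\}))$?
\end{question}

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon, The Shannon capacity of a union, \emph{Combinatorica} 18 (1998), 301--310.
\bibitem{AGM} A. Atserias, M. Grohe and D. Marx, Size bounds and query plans for relational joins, \emph{SIAM J. Comput.} 42 (2013), 1737--1767.
\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, Some intersection theorems for ordered sets and graphs, \emph{J. Combin. Theory Ser. A} 43 (1986), 23--37.
\bibitem{DEF} M. Deza, P. Erd\H{o}s and P. Frankl, Intersection properties of systems of finite sets, \emph{Proc. London Math. Soc.} 36 (1978), 369--384.
\bibitem{Frankl83} P. Frankl, Constructing finite sets with given intersections, \emph{Ann. Discrete Math.} 17 (1983), 289--291.
\bibitem{Frankl86} P. Frankl, All rationals occur as exponents, \emph{J. Combin. Theory Ser. A} 42 (1986), 200--206.
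\bibitem{FOT} P. Frankl, K. Ota and N. Tokushige, Exponents of uniform $L$-systems, \emph{J. Combin. Theory Ser. A} 75 (1996), 23--43.
\bibitem{FR} P. Frankl and I. G. Rosenberg, A finite set intersection theorem, \emph{European J. Combin.} 2 (1981), 127--129.
\bibitem{FT} P. Frankl and N. Tokushige, Invitation to intersection problems for finite sets, \emph{J. Combin. Theory Ser. A} 144 (2016), 157--211.
\bibitem{FW} P. Frankl and R. M. Wilson, Intersection theorems with geometric consequences, \emph{Combinatorica} 1 (1981), 357--368.
\bibitem{Furedi83} Z. F\"uredi, On finite set-systems whose every intersection is a kernel of a star, \emph{Discrete Math.} 47 (1983), 129--132.
\bibitem{Furedi91} Z. F\"uredi, Tur\'an type problems, in \emph{Surveys in Combinatorics, 1991}, London Math. Soc. Lecture Note Ser. 166, Cambridge Univ. Press, 1991, 253--300.
\bibitem{Haemers} W. Haemers, An upper bound for the Shannon capacity of a graph, in \emph{Algebraic Methods in Graph Theory (Szeged, 1978)}, Colloq. Math. Soc. J\'anos Bolyai 25, North-Holland, 1981, 267--272.
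\bibitem{KT} A. Kupavskii and N. Terekhov, Almost entropic matroids and $(k,L)$-systems, arXiv:2610.27892.
\bibitem{Kutin} S. Kutin, Constructing large set systems with given intersection sizes modulo composite numbers, \emph{Combin. Probab. Comput.} 11 (2002), 475--486.
\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge Univ. Press, 1997.
\bibitem{Linz} W. Linz, $L$-systems and the Lov\'asz number, \emph{Combinatorica} 45 (2025).
\bibitem{RW} D. K. Ray-Chaudhuri and R. M. Wilson, On $t$-designs, \emph{Osaka J. Math.} 12 (1975), 737--744.
\bibitem{RT} V. R\"odl and E. Tengan, A note on a conjecture by F\"uredi, \emph{J. Combin. Theory Ser. A} 113 (2006), 1214--1218.
\bibitem{ST} T. Shimizu and N. Tokushige, $L$-systems on the large Witt design, arXiv:2611.20554.
\bibitem{Tok06} N. Tokushige, An $L$-system on the small Witt design, \emph{J. Combin. Theory Ser. A} 113 (2006), 420--434.
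\bibitem{Tok26} N. Tokushige, Counterexamples to F\"uredi's exponent conjecture, arXiv:2612.15013.
\end{thebibliography}

\end{document}
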